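\documentclass{amsart}
\usepackage{MnSymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title{Tame and Wild Ideals of Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homomorphisms from $G$ to $H$ define a toric ideal, and this construction covers graph models from algebraic statistics, stable set ideals and Hibi ideals. We prove a dichotomy for every finite target $H$, be it a graph or any other relational structure. Either the ideal is a Hibi ideal for every $G$, or every homogeneous toric ideal occurs on a face of the associated polytopes, up to a substitution of monomials for the variables. The largest Markov width for $G$ of size $m$ is at most two in the first case and $m^{\Theta(m)}$ in the second. It follows that bounded Markov width, normality, Cohen-Macaulayness and Koszulness are equivalent when required for all $G$. A graph $H$ is of the first kind exactly when each component is a caterpillar or a single loop. We also answer a question of Engstr\"om and Nor\'en on $3$-partite graphs, and show that their theorem on almost bipartite graphs is sharp.
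\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which targets give well-behaved ideals of homomorphisms. Engstr\"om and Nor\'en~\cite{EN} attached a toric ideal $I_{G\to H}$ to the graph homomorphisms from $G$ to $H$, and studied how the structure of the graphs governs the degrees of its generators, normality and the Cohen-Macaulay property. Some of their families resemble Hibi's ideals of distributive lattices, while others need generators of arbitrarily high degree. We show that for a fixed target only two extremes are possible. Either all the ideals are Hibi ideals, or they are as complicated as toric ideals can be.

\subsection{An outline of the paper}

In Section~\ref{sec:ideals} we define the ideals for arbitrary finite relational structures, divide the targets into tame and wild ones, and state the dichotomy as Theorem~\ref{thm:main}. Its proof takes up the four sections after that.

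Sources and faces are glued together in Section~\ref{sec:glue}. This shows that a wild target has all stable set polytopes as faces, and it gives a finite test for wildness.

In Section~\ref{sec:tame} we prove that the homomorphisms into a tame target always form a distributive lattice. This part is close to the classification of minimum cost homomorphism problems by Takhanov~\cite{Tak}, and by Kolmogorov and \v Zivn\'y~\cite{KZ}. Working with faces allows a short direct proof.

The wild side is treated in Section~\ref{sec:wild}. The obstacle is that every auxiliary vertex of a construction has its own marginals, which destroy Markov moves. We get around it by secret sharing. This gives generators of degree $m^{\Omega(m)}$ for sources of size $m$, and a universality theorem. In Section~\ref{sec:normal} we deduce that the rings of a wild target can be arbitrarily far from Cohen-Macaulay, and finish the proof.

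For the original ideals of graph homomorphisms the classification is made explicit in Section~\ref{sec:graphs}: the tame graphs are the disjoint unions of caterpillars and single loops.

Engstr\"om and Nor\'en asked whether the ideals of independent sets of $3$-partite graphs have bounded Markov width. In Section~\ref{sec:sources} we find that the largest width on $n$ vertices is $n^{\Theta(n)}$. They also proved that the ideal is quadratic if deleting one vertex makes the graph bipartite. We show that with two vertices the width can be exponential.

The toric background is collected first, in Section~\ref{sec:toric}.

\section{Toric ideals, moves and faces}\label{sec:toric}

We work over an arbitrary field $\mathbf{k}$, and use Sturmfels~\cite{Stu} as a general reference. A \emph{configuration} is a finite family $A=(a_w)_{w\in W}$ of points in $\mathbb{Z}^d$. A \emph{move} of $A$ is a vector $u\in\mathbb{Z}^W$ with
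\[ \sum_w u(w)=0 \quad\text{and}\quad \sum_w u(w)a_w=0, \]
and its \emph{degree} is the sum of its positive entries. The toric ideal $I_A$ in $\mathbf{k}[r_w\mid w\in W]$ is generated by the binomials $r^{u^+}-r^{u^-}$ of the moves. Every homogeneous toric ideal is of this form. The \emph{Markov width} $\mu(I_A)$ is the least $d$ such that $I_A$ is generated in degrees at most $d$.

Two configurations with the same index set are \emph{equivalent} if the coordinates of each are affine functions of the coordinates of the other. This happens exactly when they have the same moves, and we identify equivalent configurations. A \emph{face} is the empty family or the subfamily on which some linear functional is minimal. Intersections of faces, and faces of faces, are faces.

\begin{lemma}\label{lem:basic}
Let $A$ be a configuration.
\begin{itemize}
\item[(a)] If $F$ is a face of $A$, then $\mu(I_F)\le\mu(I_A)$.
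\item[(b)] If a non-zero additive map on the group of moves vanishes on all moves of degree less than $d$, then $\mu(I_A)\ge d$.
\item[(c)] If $A$ consists of distinct points of $\{0,1\}^d$, then $\mu(I_A)\le d^{O(d)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma 9.2]{EN}. Part (b) holds since the moves of a binomial generating set span the group of moves. By \cite[Theorem 4.7]{Stu}, the toric ideal of a $\rho\times n$ matrix of rank $\rho$ is generated in degrees at most $(\rho+1)(n-\rho)D$, where $D$ is the largest absolute value of a maximal minor. In (c) we have $\rho\le d+1$, $n\le 2^d$ and $D\le\rho^{\rho/2}$.
\end{proof}

A \emph{relation} is a subset $R$ of a finite product $\prod_s D_s$ of finite sets. We regard it as a configuration by giving $\phi\in R$ one coordinate for each $s$ and $a\in D_s$, equal to one if $\phi(s)=a$ and zero otherwise.

The \emph{Hibi ideal} of a finite distributive lattice is generated by the binomials $r_\phi r_\psi-r_{\phi\wedge\psi}r_{\phi\vee\psi}$. We allow the empty lattice. Hibi~\cite{Hibi} proved that the quotient is a normal Cohen-Macaulay domain with a straightening law. In particular these binomials are a quadratic Gr\"obner basis, and the quotient is Koszul. The corresponding polytope is the order polytope of the poset of join-irreducible elements.

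\begin{lemma}\label{lem:hibi}
If each $D_s$ is linearly ordered and $R$ is closed under coordinatewise minimum and maximum, then $I_R$ is the Hibi ideal of the distributive lattice $R$.
\end{lemma}
\begin{proof}
The Hibi binomials are in $I_R$. Let $h(\phi)$ be the sum over $s$ of the position of $\phi(s)$ in $D_s$. Replacing two incomparable factors of a monomial by their meet and join increases the sum of $h^2$ over the factors. Hence every monomial can be moved to one whose factors form a chain. Such a monomial is determined by its fiber, by sorting the entries in each coordinate $s$.
\end{proof}

\section{Ideals of homomorphisms}\label{sec:ideals}

A \emph{target} $H$ is a finite set $V(H)$ with finitely many relations $E_i\subseteq V(H)^{n_i}$, some of which are declared to be \emph{marked}. A \emph{source} $G$ is a finite set of vertices together with, for each $i$, a set of $n_i$-tuples of vertices called the edges of type $i$. Its size $|G|$ is the number of vertices plus the number of edges. A \emph{homomorphism} is a map $V(G)\to V(H)$ sending each edge of type $i$ into $E_i$.

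The \emph{sites} of $G$ are its vertices and its edges of marked type. We count ``vertex'' as a type too. The \emph{states} of a vertex are the elements of $V(H)$, and the states of an edge of type $i$ are the elements of $E_i$. A homomorphism $\phi$ gives each site $s$ a state $\phi(s)$. In this way $\Hom(G,H)$ is a relation with one coordinate for each site, and hence a configuration.

\begin{definition}
The \emph{ideal of homomorphisms} $I_{G\to H}$ is the toric ideal of $\Hom(G,H)$, that is, the kernel of $r_\phi\mapsto\prod_s x_{s,\phi(s)}$. The quotient ring is denoted $\mathbf{k}[G\to H]$ and the polytope $P_{G\to H}$. The largest value of $\mu(I_{G\to H})$ for $|G|\le m$ is denoted $\mu_H(m)$.
\end{definition}

\begin{example}
A graph $H$, with loops allowed, is always regarded as a target with one symmetric marked relation. The directions of the edges of a source do not affect the ideal, so sources are graphs too. If $G$ has no isolated vertices, then the vertex coordinates are sums of edge coordinates, and $I_{G\to H}$ is the ideal of graph homomorphisms of \cite{EN}. Complete graphs with all loops give the graph models of algebraic statistics~\cite{DS}.
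\end{example}

\begin{example}
Let $\downspoon$ be an edge with a loop at one end. For a simple graph $K$, the configuration $\Hom(K,\downspoon)$ is equivalent to the configuration $\Stab(K)$ of indicator vectors of independent sets \cite[Lemma 7.1]{EN}. Its convex hull is the stable set polytope.
\end{example}

\begin{example}
Marked relations of higher arity give hierarchical models with structural zeros. With no marked relations we get the solution polytopes of constraint satisfaction problems. The chain with two elements, with its order as an unmarked relation, gives all Hibi ideals.
\end{example}

\begin{definition}\label{def:wild}
A target $H$ is \emph{wild} if there are a source $G$, a face $F$ of $\Hom(G,H)$, sites $s,t$ of the same type, and states $a\ne b$ such that
\[ \{(\phi(s),\phi(t))\mid\phi\in F\}=\{(a,a),(a,b),(b,a)\}. \]
Otherwise $H$ is \emph{tame}.
\end{definition}

\begin{theorem}\label{thm:main}
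If $H$ is tame, then for every source $G$ there is a distributive lattice structure on $\Hom(G,H)$ whose Hibi ideal is $I_{G\to H}$.

If $H$ is wild, then the following hold.
\begin{itemize}
\item[(1)] There are $c,C>0$ with $m^{cm}\le\mu_H(m)\le m^{Cm}$ for all large $m$.
\item[(2)] For every homogeneous toric ideal $I\subseteq\mathbf{k}[r_1,\ldots,r_n]$ there are $M\ge1$, a source $G$ and a face of $\Hom(G,H)$ with $nM$ points, whose toric ideal is generated by the image of $I$ under $r_i\mapsto r_{i1}r_{i2}\cdots r_{iM}$.
\item[(3)] There is a sequence of sources for which $\mathbf{k}[G\to H]$ has bounded depth and unbounded dimension.
\end{itemize}
\end{theorem}

The substitution in (2) is a free ring extension. So the ideal of the face has the same Betti numbers as $I$, with all degrees multiplied by $M$.

\begin{corollary}\label{cor:main}
For a target $H$ the following are equivalent.
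\begin{itemize}
\item[(a)] Every $I_{G\to H}$ is a Hibi ideal.
\item[(b)] Every $\mathbf{k}[G\to H]$ is Koszul.
\item[(c)] The Markov width of $I_{G\to H}$ is bounded independently of $G$.
\item[(d)] Every $\mathbf{k}[G\to H]$ is normal.
\item[(e)] Every $\mathbf{k}[G\to H]$ is Cohen-Macaulay.
\item[(f)] Every $P_{G\to H}$ is a projection of a polytope whose number of facets is bounded by a fixed polynomial in $|G|$.
\item[(g)] The target $H$ is tame.
\end{itemize}
\end{corollary}

\section{Gluing together sources}\label{sec:glue}

Fix a target $H$. A relation is \emph{definable} if it is the image of a face of some $\Hom(G,H)$ under a map $\phi\mapsto(\phi(s_1),\ldots,\phi(s_k))$, where the sites $s_i$ may be repeated. Each coordinate of a definable relation has a type.

\begin{lemma}\label{lem:closure}
The definable relations are closed under products, projections, passing to faces, restricting a coordinate to a set of states, and requiring two coordinates of the same type to be equal. In particular, definable binary relations are closed under composition.
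\end{lemma}
\begin{proof}
Products come from disjoint unions of sources, and projections are allowed by definition. A face of the image of $F$ is the image of a face of $F$. A non-empty restriction of a coordinate is the face where the indicator of the excluded states is minimal.

Let $s$ and $t$ be sites of $G$ of the same type. Form $G'$ by identifying them, entry by entry if they are edges. Then $\Hom(G',H)$ is the subfamily of $\Hom(G,H)$ where $\phi(s)=\phi(t)$, up to repeated coordinates. A face intersected with a subfamily is a face of that subfamily, and this proves the statement about equality.
\end{proof}

\begin{proposition}\label{prop:stab}
If $H$ is wild, then for every simple graph $K$ there is a source $G$ of size $O(|K|)$ such that $\Stab(K)$ is a face of $\Hom(G,H)$.
\end{proposition}
\begin{proof}
Take $G_0,F,s,t,a,b$ as in Definition~\ref{def:wild}. The states at $s$ and $t$ split $F$ into three parts. Choose a functional $c$ that is injective on $F$. The three pairs of states are affinely independent, so there is an affine function $\ell$ whose value on each part is the minimum of $c$ on that part. Then $c-\ell$ is minimal on a face $T$ with exactly one point in each part.

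For each vertex $x$ of $K$, take a source consisting of one site $s_x$ of the type of $s$, with distinct entries if it is an edge. In it take the face where $s_x$ has state $a$ or $b$. For each edge $xy$ of $K$, take a copy of $G_0$ with the face $T$, and identify $s$ with $s_x$ and $t$ with $s_y$. As in Lemma~\ref{lem:closure} we get a face of a source $G$ of size $O(|K|)$. Its points correspond bijectively to the independent sets $\{x\mid\phi(s_x)=b\}$.

Every coordinate of this face is a function of the state at one $s_x$, or of the states at $s_x$ and $s_y$ for one edge $xy$. Any function on affinely independent points is affine. Hence the face is equivalent to $\Stab(K)$.
\end{proof}

Let $H^3$ be the source with vertex set $V(H)^3$ whose edges of type $i$ are the tuples with all three projections in $E_i$. The next proposition shows that wildness is decidable.

\begin{proposition}
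If $H$ is wild, then one can take $G=H^3$ in Definition~\ref{def:wild}.
\end{proposition}
\begin{proof}
Let $T=\{\phi_1,\phi_2,\phi_3\}$ be as above, and let $c$ be a functional that is minimal exactly on $T$. The map $h=(\phi_1,\phi_2,\phi_3)$ sends sites of $G_0$ to sites of $H^3$ of the same type. The functional $f\mapsto c(f\circ h)$ on $\Hom(H^3,H)$ is minimal exactly when $f\circ h\in T$, and the three projections give all of $T$. Use this face and the sites $h(s)$ and $h(t)$.
\end{proof}

\section{Tame targets and distributive lattices}\label{sec:tame}

Minimizing a linear functional on $\Hom(G,H)$ is the minimum cost homomorphism problem. Gutin, Hell, Rafiey and Yeo~\cite{GHRY} classified its complexity for graphs with costs on vertices, and Hell and Rafiey~\cite{HR} did so for digraphs, using orders compatible with minimum and maximum. Takhanov~\cite{Tak} treated all relational structures by means of a majority operation and perfect graphs. The algorithm of Kolmogorov and \v Zivn\'y~\cite{KZ} for valued constraints goes through submodular minimization, and lattices like ours are implicit in it. The relation on pairs below is a version of the graphs of pairs in \cite{KZ,Tak}, and comparability graphs were used in a special case by Gutin, Rafiey and Yeo~\cite{GRY}. Our proof does not depend on these results.

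Throughout this section $H$ is tame. A \emph{pair} is an ordered pair of distinct states of one type. Write $(a,b)\approx(c,d)$ if the relation $\{(a,c),(b,d)\}$ is definable. This is an equivalence relation by Lemma~\ref{lem:closure}, and $(a,b)\approx(c,d)$ implies $(b,a)\approx(d,c)$. A pair $(a,b)$ is \emph{reversible} if $(a,b)\approx(b,a)$. This property depends only on its class. For a binary relation $T$, put $T(a)=\{c\mid(a,c)\in T\}$.

\begin{lemma}\label{lem:square}
Let $(a,b)$ and $(c,d)$ be pairs. If a definable relation contains $(a,c)$ and $(b,d)$ but not $(a,d)$, then $(a,b)\approx(c,d)$.
\end{lemma}
\begin{proof}
The restriction to $\{a,b\}\times\{c,d\}$ has at most three points. They are affinely independent, so every subset is a face.
\end{proof}

\begin{lemma}\label{lem:reversible}
If $(a,b)$ is reversible and $T$ is a definable binary relation, then $T(a)$ and $T(b)$ are equal or disjoint.
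\end{lemma}
\begin{proof}
If not, then after possibly exchanging $a$ and $b$, a restriction of $T$ equals $\{(a,c),(b,c),(b,d)\}$ with $c\ne d$. By Lemma~\ref{lem:square} we have $(c,d)\approx(a,b)\approx(b,a)$, so $\{(c,b),(d,a)\}$ is definable. The composition of the two relations is $\{(a,b),(b,b),(b,a)\}$, and $H$ is wild.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $R$ be a definable relation. If every projection of a tuple $\theta$ to at most two coordinates lies in the corresponding projection of $R$, then $\theta\in R$.
\end{lemma}
\begin{proof}
Suppose not, and project to a minimal set of coordinates on which $\theta$ is not in the projection of $R$. There are at least three such coordinates. For each of them, say $i$, the projection contains a tuple that differs from $\theta$ only there, with a state $\theta_i'\ne\theta_i$. Restrict the first three coordinates to $\{\theta_i,\theta_i'\}$ and the others to $\{\theta_i\}$, and minimize the number of coordinates that differ from $\theta$. This shows that
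\[ \{(\theta_1',\theta_2,\theta_3),\ (\theta_1,\theta_2',\theta_3),\ (\theta_1,\theta_2,\theta_3')\} \]
is definable. Fixing one coordinate at a time gives
\[ (\theta_1,\theta_1')\approx(\theta_2',\theta_2)\approx(\theta_3,\theta_3')\approx(\theta_1',\theta_1). \]
Now the projection to the first two coordinates contradicts Lemma~\ref{lem:reversible}.
\end{proof}

Fix a source $G$ with $\Hom(G,H)\neq\emptyset$. A homomorphism $\phi$ \emph{passes through} $(s,a)$ if $\phi(s)=a$, and $(s,a)$ is a \emph{node} if some homomorphism passes through it. Two nodes, possibly equal, are \emph{compatible} if some homomorphism passes through both. The \emph{conflict graph} joins the nodes that are not compatible. An \emph{arc} is an edge with a direction.

An arc $(p,q)$ \emph{forces} an arc $(p',q')$ if $p=p'$ and $q,q'$ are not adjacent, or if $q=q'$ and $p,p'$ are not adjacent. The classes of the equivalence relation generated by forcing are the \emph{implication classes}. We use the classical characterization of comparability graphs: a graph has a transitive orientation if and only if no implication class contains both an arc and its reverse \cite[Theorem 5.3]{Gol}.

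\begin{lemma}\label{lem:kappa}
Let $(p,q)$ be an arc between nodes at the sites $s$ and $t$. If $\phi$ passes through $p$ and $\psi$ through $q$, then
\[ (\phi(s),\psi(s))\approx(\phi(t),\psi(t)). \]
The class $\kappa(p,q)$ of these pairs does not depend on $\phi$ and $\psi$, and $\kappa$ is constant on implication classes.
\end{lemma}
\begin{proof}
No homomorphism passes through both $p$ and $q$. Hence both sides are pairs, and Lemma~\ref{lem:square} applies to the projection of $\Hom(G,H)$ to $(s,t)$. The left side does not depend on $\phi$ and the right side does not depend on $\psi$, so the class depends on neither.

If $(p,q)$ forces $(p,q')$, choose $\psi$ through both $q$ and $q'$ and use the left side. If $(p,q)$ forces $(p',q)$, choose $\phi$ through both $p$ and $p'$ and use the right side.
\end{proof}

\begin{lemma}\label{lem:rectangle}
Suppose that $(p,q)$ forces the arcs $(p',q)$ and $(p,q')$, and that $\kappa(p,q)$ is reversible. Then $(p',q')$ is an arc.
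\end{lemma}
\begin{proof}
Let $s,s',t,t'$ be the sites of $p,p',q,q'$. Choose $\phi$ through $p,p'$ and $\psi$ through $q,q'$. Assume for a contradiction that some $\chi$ passes through $p',q'$. Let $R$ be the face of homomorphisms that agree at every site with at least one of $\phi,\psi,\chi$, and let $T_{xy}$ be its projection to the sites $(x,y)$. By Lemma~\ref{lem:kappa}, applied to $(p',q)$ and $(p,q')$, the pairs $(\phi(s'),\psi(s'))$ and $(\phi(t'),\psi(t'))$ are reversible. We use Lemma~\ref{lem:reversible} three times.

The sets $T_{s't'}(\phi(s'))$ and $T_{s't'}(\psi(s'))$ both contain $\psi(t')$, as $\chi$ and $\psi$ show. So they are equal, and there is a $\theta\in R$ with
\[ \theta(s')=\psi(s')\quad\text{and}\quad\theta(t')=\phi(t'). \]

Since $p'$ and $q$ are in conflict, $\psi(t)$ is in $T_{s't}(\psi(s'))$ but not in $T_{s't}(\phi(s'))$. So these sets are disjoint. The first contains $\theta(t)$, and the second contains $\phi(t)$ and $\chi(t)$. Therefore $\theta(t)=\psi(t)$.

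Since $q'$ and $p$ are in conflict, $\phi(s)$ is in $T_{t's}(\phi(t'))$ but not in $T_{t's}(\psi(t'))$. So these sets are disjoint. The first contains $\theta(s)$, and the second contains $\psi(s)$ and $\chi(s)$. Therefore $\theta(s)=\phi(s)$.

Thus $\theta$ passes through both $p$ and $q$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tame}
If $H$ is tame, then the conflict graph has a transitive orientation. The states at each site can be linearly ordered so that $\Hom(G,H)$ is closed under minimum and maximum, and $I_{G\to H}$ is the Hibi ideal of this lattice.
\end{theorem}
\begin{proof}
Suppose that $(p_0,q_0),\ldots,(p_k,q_k)=(q_0,p_0)$ are arcs, each forcing the next. Then $\kappa(p_0,q_0)=\kappa(q_0,p_0)$, so this class is reversible. We claim that every $(p_i,q_j)$ is an arc in the implication class of $(p_0,q_0)$. If $|i-j|\le1$ it is one of the given arcs, since each step keeps one end fixed. If $j\ge i+2$, then by induction on $|i-j|$ the class contains $(p_{i+1},q_{j-1})$, $(p_i,q_{j-1})$ and $(p_{i+1},q_j)$. The first of these forces the other two. By Lemma~\ref{lem:rectangle}, $(p_i,q_j)$ is an arc, and it is forced by $(p_i,q_{j-1})$. The case $i\ge j+2$ is symmetric. But $(p_0,q_k)=(p_0,p_0)$ is not an arc. This contradiction shows that there is a transitive orientation $\prec$.

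The nodes at one site form a clique, so $\prec$ orders them linearly. States that occur in no homomorphism can be placed anywhere. Let $\theta$ be the coordinatewise minimum of two homomorphisms $\phi$ and $\psi$. If two nodes of $\theta$ were in conflict, we would have $(s,\theta(s))\prec(t,\theta(t))$, with $\theta(s)=\phi(s)$ say. Then
\[ (s,\phi(s))\prec(t,\theta(t))\preceq(t,\phi(t)), \]
and two nodes of $\phi$ would be in conflict. Hence $\theta$ is a homomorphism by Lemma~\ref{lem:binary}. Reversing $\prec$ gives the same for the maximum. Now apply Lemma~\ref{lem:hibi}.
\end{proof}

\section{Independent sets from shared secrets}\label{sec:wild}

By Proposition~\ref{prop:stab}, a wild target inherits whatever occurs on faces of stable set polytopes. Not every $0/1$-polytope is such a face, as Maksimenko~\cite{Mak} showed. The known universality theorems concern other families. De Loera and Onn~\cite{DLO} proved that every vector of non-negative integers is part of a move in the Markov bases for some three-way tables. Petrovi\'c, Thoma and Vladoiu~\cite{PTV} encoded all positively graded toric ideals by arbitrary $0/1$-matrices.

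Any set of $0/1$-vectors can be described by local conditions on auxiliary variables. But a move must then preserve the marginals of those variables too. We will arrange that these marginals carry no information. The idea of splitting each bit into random shares, so that a local view of a computation reveals nothing, comes from cryptography. See in particular the private circuits of Ishai, Sahai and Wagner~\cite{ISW}.

A \emph{window system} consists of finitely many binary variables, a list of sets of variables called \emph{windows} that cover all variables, and a set of allowed patterns for each window. A solution is an assignment that shows an allowed pattern in every window. The solutions form a relation with one coordinate for each window, and hence a configuration.

\begin{lemma}\label{lem:window}
The configuration of a window system is a face of $\Stab(K)$ for some graph $K$. If there are $n$ windows with at most four variables each, then one can take $|K|=O(n)$.
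\end{lemma}
\begin{proof}
For each window take a clique whose vertices are its allowed patterns. For each variable list the windows containing it, and join patterns of consecutive windows if they disagree on that variable. The independent sets meeting all the cliques form the required face.
\end{proof}

A \emph{quadratic system} has a finite set $Z$ of variables over $\mathbb{F}_2$, some of which are \emph{visible}, and finitely many equations. Each equation sets to zero a non-constant sum of square-free monomials of degree at most two. The \emph{length} is $|Z|$ plus the total number of monomials. The configuration of the system is indexed by its solution set $W$. The point of $w\in W$ is the list of values of the visible variables, as a $0/1$-vector over $\mathbb{Z}$.

From a quadratic system we build its \emph{shared system}, which is a window system. Every $z\in Z$ is replaced by two \emph{shares} $z'$ and $z''$. There are three kinds of windows.
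\begin{itemize}
\item[(i)] Every share is a window, with both patterns allowed.
\item[(ii)] If $z$ is visible, then $\{z',z''\}$ is a window with all patterns allowed.
\item[(iii)] In each equation substitute $z'+z''$ for every $z$, and expand it to $g_1+\cdots+g_k=0$. Here $k\ge2$, and each $g_j$ is a product of at most two shares that come from different variables. Introduce new variables $c_0,\ldots,c_{k-1}$ for this equation, and put $c_k=c_0$. For each $j$ there is a window consisting of $c_{j-1}$, $c_j$ and the shares in $g_j$. Its allowed patterns are those with $c_j=c_{j-1}+g_j$.
\end{itemize}
All windows have at most four variables, and their number is linear in the length. Let $\Omega$ be the vector space over $\mathbb{F}_2$ whose coordinates are all the shares $z'$ and the variables $c_0$ of all equations. The solutions of the shared system correspond bijectively to the elements $(w,\rho)$ of $W\times\Omega$, by $z''=w(z)+z'$.

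\begin{lemma}\label{lem:share}
If $u$ is a move of the quadratic system, then $\tilde u(w,\rho)=u(w)$ is a move of the shared system. If $v$ is a move of the shared system, then $\bar v(w)=\sum_\rho v(w,\rho)$ is a move of the quadratic system, of degree at most that of $v$.
\end{lemma}
\begin{proof}
Fix $w$ and let $\rho$ be uniformly distributed. For the first statement it is enough that the distribution of the pattern in each window is an affine function of the visible values of $w$.

In a window of kind (i) the pattern is uniform. In kind (ii) the distribution depends only on the visible value $w(z)\in\{0,1\}$, so it is affine in it. In kind (iii) the shares are independent and uniform, as they come from different variables. Moreover $c_{j-1}$ is $c_0$ plus a function of shares, so it is uniform and independent of all shares. These values determine $c_j$, and the distribution does not depend on $w$.

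For the second statement, each visible value is a function of the pattern in a window of kind (ii). Summing entries does not increase the degree.
\end{proof}

\subsection{Superexponential Markov width}

Kernels of $0/1$-matrices of order $N$ can force entries of size $N^{\Omega(N)}$, see Alon and V\~u~\cite{AV}. We need such a matrix whose set of columns has a description of length $O(N)$.

\begin{theorem}\label{thm:lower}
Let $k\ge3$, $N=2^k-1$ and $q=2^{k-2}$. There is a graph $K$ with $|K|=O(N)$ and $\mu(I_{K\to\downspoon})\ge q^{N-2}$.
\end{theorem}
\begin{proof}
Let $b_1,\ldots,b_N$ be the non-zero vectors of $\mathbb{F}_2^k$. We describe a quadratic system in which all variables are determined by a bit $\gamma$ and a vector $a=(a_1,\ldots,a_k)$.

For each $b\in\mathbb{F}_2^k$ there is a variable $h_b$ with value $\langle b,a\rangle$. Its equations are $h_0=0$ and $h_b=h_{b'}+a_j$, where $j$ is the first non-zero position of $b$, and $b'$ is $b$ with that entry set to zero. For each binary word $\sigma$ of length at most $k$ there is a variable $e_\sigma$, which is one exactly when $a$ begins with $\sigma$. Its equations are $e_\emptyset=1$, $e_{\sigma1}=e_\sigma a_{|\sigma|+1}$ and $e_{\sigma0}=e_\sigma+e_{\sigma1}$. The equation $e_{0\cdots0}=0$, for the zero word of length $k$, excludes $a=0$. The visible variables are $\gamma$ and
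\begin{align*}
\alpha_i&=\gamma h_{b_i}+(1+\gamma)e_{b_i}, && 1\le i\le N,\\
\beta_i&=\gamma e_{b_{i+1}}+(1+\gamma)h_{b_i}, && 1\le i\le N-2.
\end{align*}
The length is $O(N)$, and the solutions correspond to the $2N$ choices of $(\gamma,b_j)$.

Let $S$ be the $0/1$-matrix over $\mathbb{Z}$ with entries $\langle b_i,b_j\rangle$. Its column sums are $2q$, and two different columns have $q$ ones in common. So $S^2=q(\mathrm{Id}+J)$, where $J$ is the all-ones matrix. For an integer vector $u$, write $\xi_j=u(1,b_j)$ and $\eta_j=u(0,b_j)$. Then $u$ is a move if and only if
\[ \sum_j\xi_j=\sum_j\eta_j=0,\qquad S\xi+\eta=0,\qquad \xi_{i+1}+(S\eta)_i=0\quad(1\le i\le N-2). \]
These conditions are equivalent to
\[ \sum_j\xi_j=0,\qquad\eta=-S\xi,\qquad\xi_{i+1}=q\xi_i\quad(1\le i\le N-2). \]
There is exactly one move for each integer $\xi_1$, and it has $\xi_{N-1}=q^{N-2}\xi_1$. So non-zero moves exist, and all of them have degree at least $q^{N-2}$.

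The map $v\mapsto\bar v$ of Lemma~\ref{lem:share} therefore vanishes on moves of degree less than $q^{N-2}$. It is not zero, since it sends $\tilde u$ to $|\Omega|u$. The theorem follows from Lemma~\ref{lem:basic}(a,b) and Lemma~\ref{lem:window}.
\end{proof}

\subsection{Every toric ideal appears}

\begin{theorem}\label{thm:universal}
For every configuration $A=(a_1,\ldots,a_n)$ there are $M\ge1$, a graph $K$ and a face of $\Stab(K)$ indexed by $[n]\times[M]$, whose moves are exactly the vectors $(i,j)\mapsto u(i)$ with $u$ a move of $A$.
\end{theorem}
\begin{proof}
We first pass to a $0/1$-configuration, in the spirit of \cite{PTV}. Assume that the coordinates of $A$ are non-negative and that one of them is constantly one. Let $M_0$ bound all of them, and put $W=[n]\times[M_0]$. Call $U\subseteq W$ admissible if the function $i\mapsto|U\cap(\{i\}\times[M_0])|$ is one of the coordinates of $A$. Let $B$ be the configuration on $W$ whose coordinates are the indicators of the admissible sets. Every set with one element for each $i$ is admissible. Comparing two such sets that differ for only one $i$ shows that a move of $B$ is constant on each $\{i\}\times[M_0]$. Hence the moves of $B$ are those of $A$ with every entry repeated $M_0$ times.

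The configuration $B$ belongs to the quadratic system with variables $e_w$ for $w\in W$, visible variables $x_U$ for admissible $U$, and equations
\[ e_we_{w'}=0\quad(w\ne w'),\qquad\sum_w e_w=1,\qquad x_U=\sum_{w\in U}e_w. \]
Its solution $w$ is the only one with $e_w=1$. Form the shared system and enlarge it as follows. For every linear form $\lambda$ on $\Omega$, add a variable $y_\lambda$. Add one window containing all coordinates of $\Omega$ and all $y_\lambda$, and allow the patterns with $y_\lambda=\lambda(\rho)$. For every variable $z$ of the quadratic system and every $\lambda\ne z'$, add the window $\{z'',y_\lambda\}$ with all patterns allowed. The solutions are still indexed by $W\times\Omega$.

For uniform $\rho$, the patterns in the new windows have distributions that do not depend on $w$. This is clear for the large window. In $\{z'',y_\lambda\}$ the pattern is $(w(z)+z',\lambda(\rho))$, and either $\lambda=0$ or the forms $z'$ and $\lambda$ are linearly independent. So $\tilde u$ is still a move for every move $u$ of $B$.

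Conversely, let $v$ be a move of the enlarged system. It is orthogonal to every function of the pattern in a single window. For $\lambda\ne0$, two such functions are
\[ (-1)^{y_\lambda}=(-1)^{\lambda(\rho)}\quad\text{and}\quad(-1)^{z''+y_{\lambda+z'}}=(-1)^{w(z)+\lambda(\rho)}. \]
Take $z=e_{w_0}$ and subtract. This gives
\[ \sum_\rho v(w_0,\rho)(-1)^{\lambda(\rho)}=0\quad\text{for all }w_0\in W\text{ and }\lambda\ne0. \]
By Fourier inversion on $\Omega$, the entry $v(w_0,\rho)$ does not depend on $\rho$. Thus $v=\tilde u$ for an integer vector $u$, and $u$ is a move of $B$ since $|\Omega|u=\bar v$ is one. Put $M=M_0|\Omega|$ and apply Lemma~\ref{lem:window}.
\end{proof}

\section{Normality and depth}\label{sec:normal}

The Cohen-Macaulay property does not in general pass to faces, so Theorem~\ref{thm:universal} does not rule it out. We use the generators of high degree instead, together with the K\"unneth argument for Segre products of Goto and Watanabe~\cite{GW}.

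\begin{lemma}\label{lem:depth}
Let $d=\dim\mathbf{k}[G\to H]$ and assume that $\mu(I_{G\to H})>d$. If $G_n$ is the disjoint union of $n$ copies of $G$, then $\mathbf{k}[G_n\to H]$ has depth at most $d$ and dimension $n(d-1)+1>n$.
\end{lemma}
\begin{proof}
Put $R=\mathbf{k}[G\to H]$ and $X=\mathrm{Proj}\,R$. The configuration has at least two distinct points, so $d\ge2$. The regularity of $R$ is at least $\mu(I_{G\to H})-1\ge d$. Hence $H^i_{\mathfrak m}(R)_t\ne0$ for some $i\le d$ and $t\ge d-i\ge0$. Since $R$ is a domain, $i\ge1$.

The ring $R'=\mathbf{k}[G_n\to H]$ is the $n$-fold Segre product of $R$. It has $\mathrm{Proj}\,R'=X^n$, which gives the dimension. Note that $H^0(X,\mathcal{O}(t))\ne0$, since $t\ge0$. If $i\ge2$, then $H^i_{\mathfrak m}(R')_t=H^{i-1}(X^n,\mathcal{O}(t))$ has the non-zero summand
\[ H^{i-1}(X,\mathcal{O}(t))\otimes H^0(X,\mathcal{O}(t))^{\otimes(n-1)}. \]
If $i=1$, then $R_t$ is a proper subspace of $H^0(X,\mathcal{O}(t))$. So $R'_t=R_t^{\otimes n}$ is a proper subspace of $H^0(X^n,\mathcal{O}(t))$. In both cases $H^i_{\mathfrak m}(R')\ne0$.
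\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tame case is Theorem~\ref{thm:tame}. Let $H$ be wild. By Proposition~\ref{prop:stab}, Theorem~\ref{thm:lower} and Lemma~\ref{lem:basic}(a), for each $N=2^k-1\ge7$ there is a source of size $O(N)$ with Markov width at least $(N/4)^{N-2}$. This gives the lower bound in (1). The upper bound is Lemma~\ref{lem:basic}(c), as there are $O(m)$ coordinates. Part (2) follows from Proposition~\ref{prop:stab} and Theorem~\ref{thm:universal}. Finally $\dim\mathbf{k}[G\to H]=O(|G|)$, so by (1) some source satisfies the assumption of Lemma~\ref{lem:depth}. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the theorem (g) implies (a), and (a) implies (b)--(e) by Hibi's results. It implies (f), since an order polytope of dimension $d$ has $O(d^2)$ facets.

A wild target violates (c) and (e) by the theorem. It violates (b) since Koszul algebras are quadratic, and (d) since normal toric rings are Cohen-Macaulay~\cite{Hoc}. There are graphs on $n$ vertices whose stable set polytopes are projections only of polytopes with $2^{\Omega(\sqrt n)}$ facets~\cite{FMPTW}. Such a bound passes from a face to the whole polytope, so (f) fails by Proposition~\ref{prop:stab}.
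\end{proof}

\section{Graphs as targets}\label{sec:graphs}

A \emph{caterpillar} is a tree, possibly a single vertex, with a path that meets every edge. A tree is a caterpillar if and only if it does not contain the \emph{spider}, which consists of three paths $c\,m_i\,l_i$ with a common end $c$~\cite{HS}.

\begin{theorem}\label{thm:graphs}
A graph $H$ is tame if and only if every component is a caterpillar or a single vertex with a loop. If $H$ is wild, then the source in Proposition~\ref{prop:stab} can be taken to be a subdivision of $K$.
\end{theorem}
\begin{proof}
Assume first that the components are as stated. By Corollary~\ref{cor:main} and Lemma~\ref{lem:hibi}, it is enough to order the states at each site so that $\Hom(G,H)$ is closed under minimum and maximum. We may assume that $G$ is connected and has an edge. If $G$ is not bipartite, then the only homomorphisms are constant maps to loops, and they can be ordered as a chain.

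Let $G$ be bipartite. Group the homomorphisms into \emph{sheets}, according to the component of $H$ they map to and, for a caterpillar, the color class receiving the first part of $G$. The state at any one site determines the sheet. List the edges of each caterpillar along its path so that the edges at every vertex are consecutive. This orders each color class so that both maps from edges to their ends are monotone. Fix an order of the sheets, and order the states at each site first by sheet and then by these orders. Homomorphisms in different sheets are comparable. Within a sheet, if $\phi(uv)\le\psi(uv)$ for an edge $uv$, then $\phi(u)\le\psi(u)$ and $\phi(v)\le\psi(v)$. So the minimum and the maximum are homomorphisms.

Any other graph contains $\downspoon$, a cycle or the spider as a subgraph. In each case we find walks $a_0,\ldots,a_\ell$ and $b_0,\ldots,b_\ell$ such that $a_i\ne b_i$ for all $i$, $(a_\ell,b_\ell)=(b_0,a_0)$, and $b_0a_1$ is an edge. We list the pairs $(a_i,b_i)$.
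\begin{itemize}
\item[1.] In $\downspoon$, with the loop at $b$ and the other vertex $a$, take $(a,b),(b,a)$.
\item[2.] In the cycle on $\mathbb{Z}/n$, start with $(0,2),(1,3)$. Take steps $(a,b)\mapsto(a-1,b+1)$ until $b-a\equiv-2$. The difference grows by two in each step, so this happens before it becomes zero modulo $n$. Then take steps $(a,b)\mapsto(a+1,b+1)$ until $(2,0)$ is reached.
\item[3.] In the spider, take
\[ (m_1,m_2),\,(c,l_2),\,(m_3,m_2),\,(l_3,c),\,(m_3,m_1),\,(c,l_1),\,(m_2,m_1). \]
\end{itemize}
Let $G_0$ be a path with $\ell$ edges. Restrict its $i$th edge to the states $(a_{i-1},a_i)$ and $(b_{i-1},b_i)$, and also allow $(b_0,a_1)$ on the first edge. This face has three points, whose states at the ends of the path are $(a_0,b_0)$, $(b_0,a_0)$ and $(b_0,b_0)$. So $H$ is wild. With this $G_0$, the construction in Proposition~\ref{prop:stab} subdivides $K$.
\end{proof}

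\begin{example}
The path on four vertices is a caterpillar. For a connected bipartite $G$, each of the two sheets of homomorphisms to this path is a copy of $\Stab(G)$. The lattice structure gives back the quadratic Gr\"obner basis for bipartite graphs of \cite[Theorem 7.5]{EN}. On the other hand $K_n$ is wild for $n\ge3$, so all of (1)--(3) in Theorem~\ref{thm:main} hold for the ideals of $n$-colorings.
\end{example}

\section{Sparse and nearly bipartite sources}\label{sec:sources}

Engstr\"om and Nor\'en found graphs $G$ on $2k$ vertices with $\mu(I_{G\to\downspoon})=k$. They showed that the width is unbounded on $4$-partite graphs, and left the $3$-partite case open \cite[Section 7.2]{EN}. By Lemma~\ref{lem:basic}(c), the width is at most $n^{O(n)}$ for every graph on $n$ vertices. With the classical device of replacing vertices by paths, we reach this order of growth on very sparse graphs, and for every wild graph as the target.

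\begin{theorem}\label{thm:sparse}
Let $H$ be a wild graph and $g\ge4$. There is a $c>0$ such that for all large $n$, some $3$-partite graph $G$ with at most $n$ vertices, maximum degree at most three and girth at least $g$ has $\mu(I_{G\to H})\ge n^{cn}$.
\end{theorem}
\begin{proof}
Take $K$ from Theorem~\ref{thm:lower}. Replace each vertex of degree $d$ by a path with vertices numbered $0,1,\ldots,2gd$, and attach its $d$ edges at the vertices $2g,4g,\ldots,2gd$. The new graph $K'$ has size $O(|K|)$, maximum degree at most three and girth at least $g$.

The independent sets that meet every edge of these paths form a face of $\Stab(K')$. Such a set contains either exactly the even or exactly the odd vertices of each path, so the face is $\Stab(K)$. Let $G$ be the subdivision of $K'$ given by Theorem~\ref{thm:graphs}. It has size $O(N)$ and Markov width at least $(N/4)^{N-2}$, and it is $3$-partite by Brooks' theorem.
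\end{proof}

If $G$ becomes bipartite after deleting one vertex, then $I_{G\to\downspoon}$ has a quadratic Gr\"obner basis \cite[Theorem 8.1]{EN}. For two vertices there is not even a polynomial bound on the degrees.

\begin{theorem}\label{thm:apex}
For every $n\ge1$ there is a graph $G$ on $6n+10$ vertices with $\mu(I_{G\to\downspoon})\ge2^n$, such that deleting two vertices leaves a bipartite graph of tree-width two.
\end{theorem}
\begin{proof}
Start from vertices $t_0,\ldots,t_n$, $p_1,\ldots,p_n$, $q_1,\ldots,q_n$ and $x,y,z$, with edges in three colors:
\[ A:\ t_{i-1}p_i,\ t_{i-1}q_i,\ t_nx,\ yz;\qquad B:\ p_it_i,\ xy;\qquad C:\ q_it_i. \]
Take two copies of this graph. Join the two copies of $t_0$, and the two copies of $y$, by edges of color $C$. The result $D$ is a cyclic chain of edges and four-cycles with two pendant edges. It is bipartite and has tree-width two. Every vertex meets the color $A$. Form $G$ by adding adjacent vertices $v_B$ and $v_C$, where $v_\tau$ is joined to all vertices of $D$ that do not meet the color $\tau$. The \emph{color} of an independent set is $B$ if it contains $v_B$, $C$ if it contains $v_C$, and $A$ otherwise.

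Give the edges at $p_i$ and $q_i$ weight $2^{n-i}$, the edge between the copies of $t_0$ weight $2^n$, and the other edges of $D$ weight one. At each vertex $e$ of $D$, all colors that are present have the same total weight $\omega(e)$. Let $W_\tau$ be the total weight of color $\tau$, and put $\omega(v_\tau)=W_A-W_\tau$. An independent set $S$ of color $\tau$ has $\omega(S)\le W_A$, with equality exactly when $S$ meets all edges of color $\tau$. Let $F$ be the face where equality holds, and let $F_\tau$ consist of its sets of color $\tau$.

A \emph{$\tau$-block} is a component of the graph formed by the edges of color $\tau$. A set in $F_\tau$ contains from each $\tau$-block precisely the vertices in one of the two parts of $D$. Let $\sigma=\pm1$ be the sign of the part. For a move $u$ of $F$, the coordinates $v_B$ and $v_C$ show that $u$ sums to zero on each $F_\tau$. Hence
\[ \sigma(e)\sum_{S\in F_\tau,\ e\in S}u(S) \]
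is the same for all vertices $e$ of a $\tau$-block. We call it the \emph{value} of the block. A vector that sums to zero on each $F_\tau$ is a move if and only if, at every vertex of $D$, the values of the blocks containing it sum to zero.

In one copy, let $a_i$ be the value of the $A$-block containing $t_i$. The conditions at $p_i$ and $q_i$ give the blocks $p_it_i$ and $q_it_i$ the value $-a_{i-1}$. The condition at $t_i$ then gives $a_i=2a_{i-1}$. As $|a_n|$ is at most the degree of $u$, every move of degree less than $2^n$ has $a_0=0$. By Lemma~\ref{lem:basic} it remains to find a move with $a_0=1$.

The vertex conditions have such a solution. Use $a_i=2^i$ and the values just found in both copies. Give the blocks $xy$ and $yz$ the values $-2^n$ and $0$, and give the edges joining the copies of $t_0$ and of $y$ the values $-1$ and $2^n$.

Finally, all integer values of the blocks can be realized. Direct the edges of $D$ from the first part to the second. For a color $\tau$, delete the vertices that do not meet $\tau$ and contract the $\tau$-blocks. The resulting digraph is acyclic. For $B$ and $C$ it is a forest. For $A$ it is a cycle with some edges doubled in the same direction, and the two edges at a block $yz$ both enter it or both leave it. Order the blocks so that all edges go forward. Choosing the second part in the first $j$ blocks and the first part in the others, and adding $v_\tau$ if $\tau\ne A$, gives a set in $F_\tau$. Consecutive sets differ in exactly one block. Integer combinations of their differences give arbitrary values.
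\end{proof}

\begin{corollary}
For every wild graph $H$ there are arbitrarily large graphs $G$ of tree-width at most four with $\mu(I_{G\to H})\ge2^{\Omega(|G|)}$.
\end{corollary}
\begin{proof}
The graphs of Theorem~\ref{thm:apex} have tree-width at most four and $O(n)$ edges. Subdivide them as in Theorem~\ref{thm:graphs}.
\end{proof}

\end{document}
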